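# Baryogenesis with a massless bajoron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the bajoron model of Bittar, Burdman and Salla can generate the baryon asymmetry below the electroweak scale without explicit breaking of baryon number, without a resonance, and without an initial population of the decaying fermion. The dominant decay of the long-lived Majorana fermion $N_2$, into a lighter fermion $N_1$ and a scalar, leaves $N_1$ with a $CP$-odd polarization. The boosted $N_1$ is then absorbed by thermal quarks, which converts its helicity into baryon number at temperatures where washout has frozen out. We obtain the absorption rates in closed form, bound the depolarization, and include the washout. At leading order, a point with $M_3=3M_2$ and only the freeze-in abundance of $N_2$ gives $Y_{\Delta B}\gtrsim2.1\times10^{-10}$ for a maximal phase. The bajoron is massless and contributes $\Delta N_{\rm eff}\simeq0.03$.

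## I. Introduction

No laboratory process has been seen to change baryon number ($B$), yet the universe has a baryon-to-entropy ratio $Y^{\rm exp}_{\Delta B}\simeq8.7\times10^{-11}$ [1]. One way to reconcile these facts is that the new interactions respect $U(1)_B$ while the vacuum does not [2]. The asymmetry may then arise in late decays, as in post-sphaleron baryogenesis [3,4].

Bittar, Burdman and Salla built such a model [5], extending Ref. [6]. It contains three Majorana fermions $N_{1,2,3}$ and a scalar whose phase is the Nambu–Goldstone boson of $U(1)_B$, the bajoron $b$. Their asymmetry comes from the decay of $N_2$ to three quarks, whose branching ratio is about $3\times10^{-8}$ at their reference point. The scenario uses three further ingredients:

1. a degeneracy of $N_2$ and $N_3$ at the percent level;
2. a relativistic thermal yield for $N_2$;
3. two terms that break $U(1)_B$ explicitly.

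Washout through $N_1$ is not included there, and it matters. The quoted lifetime of $10^{-6}$ s is the partial lifetime in the quark channel. With the branching ratio above, the total lifetime is of order $10^{-14}$ s, so $N_2$ decays while $N_1$ is still in equilibrium.

In this paper we remove all three ingredients and include the washout, adding no field or interaction. We use the dominant decays $N_2\to N_1b$ and $N_2\to N_1\phi$, where $\phi$ is the radial mode. In vacuum these produce no baryon number, since $N_1$ decays equally to quarks and antiquarks whatever its spin. A plasma, however, defines a frame. In that frame one helicity of a fast $N_1$ is absorbed mainly by quarks and the other mainly by antiquarks. This absorption falls only as $T^4$, while the washout falls as $e^{-m_{N_1}/T}$. The small branching ratio is thereby replaced by a conversion efficiency of order $0.1$ or more.

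Several of the ideas involved are known. The closest work is the helicitogenesis of Racker and Rius [7], where a helicity asymmetry of relativistic thermal sterile neutrinos is passed to leptons and then to baryons by sphalerons. Helicity-dependent rates are also studied in Ref. [8]. Here the carrier is nonthermal and much heavier than $T$, and sphalerons play no role. The loop asymmetry is the singlet version of that in leptogenesis [9]. Baryon-violating collisions of energetic quarks with the plasma were used in Ref. [10], freeze-in followed by late decay in Ref. [11], and Boltzmann suppression of washout in Ref. [12]. Storing the compensating charge in a scalar goes back to Dodelson and Widrow [13]; see also Ref. [14]. To our knowledge, the conversion of the polarization of a heavy Majorana fermion in a cold quark plasma is new, as is the resulting viability of the model with no explicit breaking.

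Section II defines the model and Sec. III computes the asymmetry. Section IV gives two benchmarks and their constraints, and Sec. V concludes. The appendices derive the rates and treat the ultraviolet (UV) completion.

## II. Model

We take the Lagrangian of Ref. [5] with both soft-breaking terms set to zero. In terms of right-handed Weyl fields,

$$
\mathcal L\supset-\Big[\tfrac12M_a\chi_a\chi_a+\xi_a\Phi N_B\chi_a+G\,\epsilon_{ijk}(N_Bc_R^i)(d_R^js_R^k)+{\rm h.c.}\Big]-\lambda_\Phi\Big(|\Phi|^2-\frac{f_B^2}{2}\Big)^2 . \tag{1}
$$

Here $a=2,3$, and $G$ is the portal coefficient called $\kappa_B/\Lambda^2$ in Ref. [5]. The gauge singlets $N_B$, $\chi_a$ and $\Phi$ have $B=-1$, $0$ and $1$. As in Refs. [5,6], we neglect the $|H|^2|\Phi|^2$ coupling and take the coupling to the up quark to be small. We keep the single flavor combination $cds$. With $M_a>0$ there is one physical phase, $\delta=\pm\arg[(\xi_2^*\xi_3)^2]$, whose sign convention is fixed by Eq. (7).

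Write $\Phi=(f_B+\phi+ib)/\sqrt2$. For $|\xi_2|\ll|\xi_3|$ and $|\xi_3|f_B\ll M_3$, the heavy states are $N_{2,3}\simeq\chi_{2,3}$. The light state $N_1\simeq N_B$ has the seesaw mass

$$
m\simeq\frac{|\xi_3|^2f_B^2}{2M_3}. \tag{2}
$$

A small $\xi_2$ is technically natural, since $\chi_2\to-\chi_2$ is a symmetry when it vanishes. The tree-level widths are

$$
\Gamma_2=\frac{|\xi_2|^2M_2}{16\pi}\quad(N_2\to N_1b,\ N_1\phi),\qquad
\Gamma_1=\frac{G^2m^5}{512\pi^3}\quad(N_1\to cds,\ \bar c\bar d\bar s). \tag{3}
$$

The state $N_2$ contains $N_B$ with amplitude $|\xi_2|f_B/(\sqrt2M_2)$, so its branching ratio to three quarks or antiquarks is

$$
{\rm BR}_{3q}\simeq\frac{G^2f_B^2M_2^2}{64\pi^2}. \tag{4}
$$

We work in the regime $T\ll m\le m_\phi\ll M_2<M_3$, at leading order in the couplings and in the small ratios. The $N_1$ then has energy $E\simeq M_2/2$ in the plasma frame. All inequalities below are understood at this order.

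## III. Baryogenesis

Let $z=m/T$. Each $N_1$ disappears in much less than a Hubble time, so the Boltzmann equation for the asymmetry integrates to

$$
Y_{\Delta B}=\epsilon\,Y_2\int dz\;\mathcal P(z)\,\eta(z)\,e^{-W(z)} . \tag{5}
$$

Here $Y_2$ is the yield of $N_2$ before it decays, $\mathcal P(z)$ is the distribution of decay times, and $\epsilon$ is the helicity asymmetry of $N_1$. The efficiency $\eta$ is the mean baryon number deposited by an $N_1$ of negative helicity. By $CP$, positive helicity deposits $-\eta$. The fraction that survives washout is $e^{-W}$. We compute these quantities in turn.

We begin with the yield. Assume that no $N_2$ is present initially and that the universe reheats above $M_2$. Inverse decays then give the freeze-in abundance [15]. With $z'=M_2/T$,

$$
\frac{dY_2}{dz'}=\frac{45}{2\pi^4g_h}\frac{\Gamma_2}{H(M_2)}\,z'^3K_1(z'),
$$

where $g_h\simeq110.5$ counts the degrees of freedom at production. Define $T_2=m/z_2$ by $\Gamma_2=2H(T_2)$, and let $g_*$ be the number of degrees of freedom at decay. Using $\int_0^\infty z^3K_1\,dz=3\pi/2$ and $\Gamma_2t=z^2/z_2^2$, we find

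$$
Y_2=\frac{135}{2\pi^3g_h}\sqrt{\frac{g_*}{g_h}}\,\frac{T_2^2}{M_2^2},\qquad
\mathcal P(z)=\frac{2z}{z_2^2}\,e^{-z^2/z_2^2}. \tag{6}
$$

Production by scattering can only increase $Y_2$.

Next is the helicity asymmetry. For $M_2\gg m,m_\phi$, the decays summed over $b$ and $\phi$ are those of the unbroken theory, $\chi_2\to N_B\Phi$ and $\chi_2\to\bar N_B\Phi^*$. The two channels give $N_1$ with positive and negative helicity, and they rescatter into each other through $\chi_3$. As shown in App. A,

$$
\epsilon\equiv\frac{\Gamma_2^{(-)}-\Gamma_2^{(+)}}{\Gamma_2}=\frac{|\xi_3|^2}{8\pi}\,g\!\left(\frac{M_3^2}{M_2^2}\right)\sin\delta,
\qquad
g(x)=\sqrt x\left[\frac1{2(x-1)}+(1+x)\ln\frac{1+x}{x}-1\right]. \tag{7}
$$

This is the result of Ref. [9] without the doublet factor of two in the self-energy. It contains no power of $G$.

The central step is the conversion. Let $\gamma_h$ be the rate at which an $N_1$ of momentum $p$ and helicity $h=\pm$ disappears with $\Delta B=-1$. The rate with $\Delta B=+1$ is $\gamma_{-h}$ by $CP$. A negative-helicity $N_1$ is therefore removed at the rate $\Gamma=\gamma_++\gamma_-$ and creates baryon number at the rate $D=\gamma_+-\gamma_-$.

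Three effects contribute: vacuum decay, the absorption $N_1q\to\bar q\bar q$, and Pauli blocking of the decay. Let $k$ be the momentum of a thermal quark and define

$$
y=2p\cdot k,\qquad d\tilde k=\frac{d^3k}{(2\pi)^32|\mathbf k|},\qquad P_\pm=\tfrac12(p\pm mS),
$$

where $S$ is the spin four-vector for positive helicity. Appendix A gives

$$
D=\frac{G^2}{4\pi E}\int d\tilde k\;n_F\,\Delta(y)\,(P_+-P_-)\cdot k, \tag{8}
$$

$$
\Gamma=\frac mE\Gamma_1+\frac{G^2}{4\pi E}\int d\tilde k\;n_F\Big[\frac y2\Delta(y)+m^2y\,\theta(y-m^2)\Big], \tag{9}
$$

with $\Delta=10y$ for $y<m^2$ and $\Delta=4m^2+5y$ for $y>m^2$. For $E\gg m$ the first integral is

$$
D=r(\omega)\,\gamma_0,\qquad \gamma_0=\frac{7\pi}{144}G^2ET^4,\qquad\omega=\frac{m^2}{4ET}, \tag{10}
$$

$$
r(\omega)=2-\frac{\omega^2L_2(\omega)+6\omega L_3(\omega)+10L_4(\omega)}{10L_4(0)},\qquad L_n(\omega)=-{\rm Li}_n(-e^{-\omega}). \tag{11}
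$$

The function $r$ increases from $1$ to $2$. Conversion competes with the time-dilated decay through the ratio

$$
R\equiv\frac{\gamma_0}{\Gamma_1m/E}=\frac{224\pi^4}{9}\frac{E^2T^4}{m^6}\simeq\frac{606}{z^4}\frac{M_2^2}{m^2}. \tag{12}
$$

The portal coupling cancels in $R$. The large coefficient comes from the small three-body phase space of the decay.

We need two inequalities. First, $P_\pm\cdot k\ge0$ and their sum is $y/2$, so $|(P_+-P_-)\cdot k|\le y/2$. Together with $\Delta\le10y$, this gives $|D|\le2\gamma_0$ and $\Gamma\ge\Gamma_1m/E+|D|$. Hence, at every energy,

$$
\frac{|D|}{\Gamma}\le\frac{2R}{1+2R}. \tag{13}
$$

Second, for $y>m^2$ the last term in Eq. (9) is at most $2/9$ of $y\Delta/2$. For $E\gg m$ it follows that

$$
\Gamma\le\frac mE\Gamma_1\Big(1+\frac{11}{9}rR\Big). \tag{14}
$$

Before it disappears, $N_1$ may scatter elastically and lose its helicity. It scatters on thermal bajorons (App. A) and, in the UV completion, on charm quarks (App. B). The total rate obeys

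$$
\Gamma_{\rm el}\le\zeta\gamma_0,\qquad \zeta=\frac{8}{35\,G^2f_B^4}+\frac65\Big|\frac{\lambda}{\lambda'}\Big|^2, \tag{15}
$$

where $\lambda$ and $\lambda'$ are the diquark couplings. Conditioning on the first interaction gives

$$
\eta=\frac{D+\Gamma_{\rm el}\,\eta'}{\Gamma+\Gamma_{\rm el}},
$$

where $\eta'$ is the mean baryon number deposited after one elastic collision.

We do not need to follow the later collisions. Up to corrections of order $T/E$, every history ends with the removal of $N_1$ at some energy $E'\le E$. That event deposits $\pm D(E')/\Gamma(E')$ on average. The right side of Eq. (13) grows with energy, so $|\eta'|\le2R/(1+2R)$. Combining this with Eqs. (14) and (15),

$$
\eta\ \ge\ \eta_{\min}\equiv R\,\frac{r-2\zeta R/(1+2R)}{1+(11r/9+\zeta)R}, \tag{16}
$$

whenever the numerator is positive. The bound holds even if every elastic collision reverses the helicity. It becomes exact, $\eta=rR$, as $R\to0$.

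The last quantity is the washout. Inverse decays $cds\to N_1$ and their conjugates give

$$
\dot n_B\supset-\gamma_{\rm ID}\frac{\mu_B}{T},\qquad \gamma_{\rm ID}=\frac{\Gamma_1m^2T}{\pi^2}K_1(z).
$$

Write $n_B=c_B\mu_BT^2$, with $c_B=23/42$ (App. A), and let $\mathcal K=\Gamma_1/H(m)$. Then

$$
W(z)=\frac{\mathcal K}{\pi^2c_B}\int_z^\infty du\,u^3K_1(u)\simeq\frac{\mathcal K}{\pi^2c_B}\sqrt{\frac\pi2}\,z^{5/2}e^{-z}\Big(1+\frac{23}{8z}+\frac{4.2}{z^2}\Big). \tag{17}
$$

Washout ends at $z_f$, defined by $W(z_f)=1$. For $\mathcal K\gg1$ it also erases the asymmetry generated while $N_2$ was being produced.

Equations (5)–(7), (16) and (17) are our main result. To display the scaling, take $R\ll1$, treat $r$ as constant, and replace $e^{-W}$ by a step at $z_f$. With $v=z_f^2/z_2^2$, $g_*=97$ and $E_2$ the exponential integral,

$$
Y_{\Delta B}\simeq11\,\frac{r\,\epsilon}{z_f^6}\,v^2E_2(v)\ \xrightarrow{\ v\simeq1.5\ }\ 1.8\,\frac{r\,\epsilon}{z_f^6}. \tag{18}
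$$

The factor $M_2^2$ in $R$ has cancelled the factor $M_2^{-2}$ in the freeze-in yield. The portal coupling and the Planck mass enter only logarithmically, through $z_f$. For $z_f\simeq20$ the observed asymmetry needs $\epsilon$ of a few times $10^{-3}$, which Eq. (7) provides without a resonance. The function $v^2E_2(v)$ exceeds half its maximum for $0.5\lesssim v\lesssim3.3$, which corresponds to a factor of about $2.5$ in $|\xi_2|$.

## IV. Constraints and phenomenology

Table I defines two benchmarks. BM1 uses only the freeze-in yield. BM2 shows what is gained if a primordial population of $N_2$ is allowed, as in Ref. [5].

**Table I.** Benchmark points. Both have a diquark mass $M_X=10$ TeV and $z_2=20$.

| | BM1 | BM2 |
|---|---|---|
| $m,\ m_\phi$ [TeV] | $1,\ 2$ | $0.1,\ 1$ |
| $M_2,\ M_3$ [TeV] | $8,\ 24$ | $5,\ 15$ |
| $f_B$ [TeV] | $\sqrt{48}\simeq6.9$ | $30$ |
| $\lvert\xi_3\rvert$ | $1$ | $0.058$ |
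| $G$ [GeV$^{-2}$] | $10^{-8}$ | $10^{-9}$ |
| $\lambda,\ \lambda'$ | $1/\sqrt2,\ \sqrt2$ | $0.1,\ 1$ |
| $g_*$ | $97$ | $87$ |
| $\epsilon/\sin\delta$ | $1.39\times10^{-2}$ | $4.6\times10^{-5}$ |
| $\zeta$ | $1.3$ | $0.3$ |
| $\mathcal K$ | $4.7\times10^6$ | $50$ |

In BM1, $z_2=20$ corresponds to $|\xi_2|=6.5\times10^{-9}$ and a total $N_2$ lifetime of $1.0\times10^{-10}$ s. Equation (6) gives $Y_2=7.2\times10^{-7}$, and we have $R=38790/z^4$ and $\omega=z/16$. Substitution in the closed forms gives Table II. Earlier decays are erased, since $W(18)\simeq27$.

**Table II.** The integrand of Eq. (5) for BM1, with $\eta$ replaced by $\eta_{\min}$.

| $z$ | 20 | 22 | 24 | 26 | 28 | 30 | 32 | 34 | 36 |
|---|---|---|---|---|---|---|---|---|---|
| $R$ | .242 | .166 | .117 | .085 | .063 | .048 | .037 | .029 | .023 |
| $r$ | 1.44 | 1.48 | 1.51 | 1.54 | 1.58 | 1.61 | 1.63 | 1.66 | 1.69 |
| $\eta_{\min}$ | .141 | .126 | .108 | .091 | .075 | .062 | .051 | .042 | .035 |
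| $e^{-W}$ | .010 | .455 | .877 | .979 | .997 | 1 | 1 | 1 | 1 |
| $10^2\mathcal P$ | 3.68 | 3.28 | 2.84 | 2.40 | 1.97 | 1.58 | 1.24 | .94 | .70 |
| $10^3\times$ integrand | .05 | 1.88 | 2.70 | 2.13 | 1.47 | .98 | .63 | .40 | .25 |

The trapezoidal rule gives $0.021$ for the integral, so

$$
Y_{\Delta B}\gtrsim2.1\times10^{-10}\,\sin\delta\simeq2.4\,Y^{\rm exp}_{\Delta B}\sin\delta\qquad(\text{BM1}) \tag{19}
$$

for $\sin\delta>0$. Even taking the smaller endpoint value of every factor in every interval gives $1.4\times10^{-10}\sin\delta$. The asymmetry is made at $T\simeq30$–$45$ GeV, after sphaleron decoupling.

The neglected corrections are of relative order $m/M_2$, $m_\phi^2/M_2^2$, $m^2/E^2$ and $\alpha_s$, together with the slow variation of $g_*$. Each of these parameters is about $0.1$ or smaller, to be compared with the margin of $2.4$. Three other effects are much smaller:

- The direct three-quark channel has ${\rm BR}_{3q}\sim10^{-3}$, about one percent of $\eta$.
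- Off-shell $\Delta B=2$ scattering has a rate of order $G^4T^{11}/m^2\sim10^{-5}H$.
- Collisions with thermal $N_1$ or $\phi$, and the reaction $N_1b\to N_1\phi$, are exponentially suppressed.

For BM2 a cruder bound suffices. Since $\zeta<1$, $\eta_{\min}$ is positive, and we keep only $12\le z\le30$. This interval contains a fraction $e^{-0.36}-e^{-2.25}=0.59$ of the decays. In it $R\ge1.87$ and $r\ge1$, so

$$
\eta\ge\frac{(1-\zeta)R}{1+(11/9+\zeta)R}\ge0.34 .
$$

Equation (17) gives $W(12)=0.045$, which the thermal term in Eq. (9) raises to about $0.06$. Therefore

$$
Y_{\Delta B}\gtrsim8.7\times10^{-11}\,\frac{Y_2}{10^{-5}}\,\sin\delta\qquad(\text{BM2}). \tag{20}
$$

Compared with the reference point of Ref. [5], the yield is about 500 times smaller and the portal coefficient 100 times smaller, and there is no resonance. Here $\eta$ exceeds ${\rm BR}_{3q}\simeq4\times10^{-5}$ by four orders of magnitude.

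We now turn to the bajoron. The model conserves $B-L$ exactly, so $b$ is massless and redshifts as radiation. The overclosure discussed in Ref. [5] requires a massive bajoron and does not occur. The bajoron decouples when $N_1$ becomes rare, at $T_{\rm dec}$ of several GeV or more. As for any thermal Goldstone boson [16],

$$
\Delta N_{\rm eff}=\frac47\left(\frac{10.75}{g_{*s}(T_{\rm dec})}\right)^{4/3}\simeq0.027\text{–}0.036 . \tag{21}
$$

About half of the $N_2$ rest energy also ends up in bajorons, adding $\Delta N_{\rm eff}\simeq1.8\,Y_2M_2/T_2$. This is $2\times10^{-4}$ in BM1, and $0.02$ in BM2 for $Y_2=10^{-5}$. Both totals agree with $N_{\rm eff}=2.99\pm0.17$ [1].

The charge that compensates the quark asymmetry resides in the phase of $\Phi$, with $f_B|\dot b|=|n_B|$. This motion acts on the quarks as a chemical potential of size $n_B/f_B^2$. Relative to $\mu_B$ it is $c_BT^2/f_B^2<10^{-4}$, so it does not affect Eq. (17).

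Finally we consider laboratory bounds. The proton is stable, because lepton number is conserved and all singlet fermions are heavier than it. Exchange of $N_1$ generates the operator $(cds)^2$ with coefficient $G^2/m\le10^{-19}\ {\rm GeV}^{-5}$. The dinucleon limit estimated in Table I of Ref. [17] corresponds to about $10^{-12}\ {\rm GeV}^{-5}$ for this operator. For $(uds)^2$ it corresponds to about $10^{-26}\ {\rm GeV}^{-5}$, so in BM1 the $uds$ portal must be below roughly $3\times10^{-4}\,G$. A flavor hierarchy of this kind is also assumed in Ref. [6]. The diquark is five times heavier than in the collider benchmark of that work.

## V. Conclusions

The bajoron model can explain the baryon asymmetry with $U(1)_B$ broken, apart from the electroweak anomaly, only by the vacuum. The decays of $N_2$ polarize $N_1$, and the quark plasma converts this polarization into baryon number after washout has ended. Equation (16) bounds the efficiency from below, including depolarization. With hierarchical singlet masses and only the $N_2$ population that the model itself produces, the leading-order asymmetry can exceed twice the observed value.

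The mechanism has costs. Limiting depolarization favors $Gf_B^2\gtrsim0.5$, so our benchmarks have $f_B$ of several TeV or more, rather than the $50$–$200$ GeV of Ref. [5]. The far-detector signals of a massive bajoron are absent. With the freeze-in yield, $|\xi_2|$ must also lie within a range of a factor of a few. The characteristic signature is dark radiation with $\Delta N_{\rm eff}\ge0.027$, a target for future microwave background surveys.

## Appendix A: More details on the rates

*Helicity asymmetry.* Exchange of $\chi_3$ in the $s$ and $u$ channels gives the amplitude for $\bar N_B\Phi^*\leftrightarrow N_B\Phi$. Up to a phase it is

$$
\mathcal M=|\xi_3|^2M_3\sqrt s\,\sin\frac\theta2\left[\frac1{M_3^2-s}+\frac1{M_3^2-u}\right],\qquad u=-s\cos^2\frac\theta2 .
$$

Set $s=M_2^2$, $x=M_3^2/M_2^2$ and $c=\cos^2(\theta/2)$. The $J=1/2$ partial wave has modulus

$$
|t_{1/2}|=\frac1{32\pi}\int d\cos\theta\,\sin\frac\theta2\,\mathcal M
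=\frac{|\xi_3|^2\sqrt x}{16\pi}\int_0^1dc\,(1-c)\left[\frac1{x-1}+\frac1{x+c}\right]=\frac{|\xi_3|^2g(x)}{16\pi}.
$$

By unitarity, the two decay amplitudes are proportional to $\xi_2+it_{1/2}\xi_2^*$ and $\xi_2^*+it_{1/2}^*\xi_2$, with $t_{1/2}\propto\xi_3^2$. Helicity-preserving rescattering adds only a common phase. The asymmetry therefore has magnitude $2|t_{1/2}\sin\delta|$, which is Eq. (7).

*Absorption.* The chiral projection of the spin density matrix of $N_1$ is $\sigma\cdot P_h$. Summed over colors, the squared amplitude for any crossing of the portal with $\Delta B=-1$ is thus

$$
|\mathcal M|^2=6G^2(2P_h\cdot k_c)(2k_d\cdot k_s).
$$

For absorption let $q=p+k$ and $s=q^2=m^2+y$. We use

$$
\int d\Phi_2=\frac1{8\pi},\qquad\int d\Phi_2\,k_1^\mu k_2^\nu=\frac{s\,g^{\mu\nu}+2q^\mu q^\nu}{96\pi},\qquad P_h\cdot p=\frac{m^2}2 .
$$

A charm target contributes $6G^2s\,(P_h\cdot k)/4\pi$. Each of the $d$ and $s$ targets contributes $6G^2[(s+y)P_h\cdot k+m^2y/2]/24\pi$. The sum is

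$$
\mathcal F_h(k)=\frac{G^2}{2\pi}\Big[(4m^2+5y)\,P_h\cdot k+\frac{m^2y}{2}\Big].
$$

Pauli blocking of the decay follows by crossing $k\to-k$, and requires $(p-k)^2>0$. Hence

$$
\gamma_h=\frac{m\Gamma_1}{2E}+\frac1{2E}\int d\tilde k\;n_F\big[\mathcal F_h(k)+\theta(m^2-y)\,\mathcal F_h(-k)\big]. \tag{A1}
$$

Terms with two thermal distributions require a second quark of energy $O(T)$ and are suppressed by $T/E$. For $y<m^2$ the bracket equals $(G^2/2\pi)\,10y\,P_h\cdot k$. The difference and the sum over $h$ give Eqs. (8) and (9).

As a check, the crossed term must reproduce the vacuum width when $n_F$ is dropped and the threefold counting of quarks is removed. In the rest frame,

$$
-\frac1{6m}\int d\tilde k\,\theta(m^2-y)\,\mathcal F_h(-k)=\frac{G^2m^5}{1024\pi^3}=\frac{\Gamma_1}2 .
$$

The angular average of $y^2$ is $4|\mathbf k|^2(E^2+|\mathbf p|^2/3)\le16E^2|\mathbf k|^2/3$. Also $\int d\tilde k\,n_F|\mathbf k|^2=7\pi^2T^4/480$. It follows that

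$$
\frac1{2E}\int d\tilde k\;n_F\,\frac{5G^2y^2}{4\pi}\le\gamma_0, \tag{A2}
$$

with equality for $E\gg m$. This proves the bound $|D|\le2\gamma_0$ used in Eq. (13).

For $E\gg m$ we have $(P_+-P_-)\cdot k\to y/2$, and the measure becomes

$$
\int d\tilde k\,n_F\ \to\ \frac{T}{16\pi^2E}\int_0^\infty dy\;L_1\!\Big(\frac y{4ET}\Big).
$$

Equation (8) then gives

$$
10L_4(0)\,r=\int_0^\infty10u^2L_1(u)\,du-\int_\omega^\infty(5u^2-4\omega u)L_1(u)\,du .
$$

Integrating by parts with $L_n'=-L_{n-1}$ yields Eq. (11). The derivative of $r$ is proportional to $\omega^2L_1+4\omega L_2+4L_3$, which is positive.

*Scattering on bajorons.* Integrating out $\chi_3$ leaves the term $-\frac m2[1+(\phi+ib)/f_B]^2N_1N_1+{\rm h.c.}$ Consider $N_1(p)\,b(k)\to N_1(p')\,b(k')$, and define $y'=2p\cdot k'$, $\tau=-t=y-y'$ and $g_b=2m/f_B$. The contact term, $\phi$ exchange and the two fermion poles sum to

$$
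\mathcal M=g_b^2\,\bar u'\left[\frac\alpha m-\gamma\cdot k\Big(\frac1y+\frac1{y'}\Big)\right]u,\qquad
\alpha=\frac12\Big(1+\frac{m_\phi^2}{m_\phi^2+\tau}\Big).
$$

By $CP$ both helicities have the same total rate, so we may average over spin:

$$
\overline{|\mathcal M|^2}=g_b^4\left[\frac{\alpha^2\tau}{m^2}+4(1-\alpha)^2-(2\alpha-1)\frac{\tau^2}{yy'}\right]\le g_b^4\frac{\tau}{m^2}.
$$

To obtain the inequality, drop the last term, which is negative. What remains is equivalent to $4m^2\le4m_\phi^2+3\tau$, and this holds for $m_\phi\ge m$.

The phase space has volume $y/(8\pi s)$ and is uniform in $0\le\tau\le y^2/s$. Since $s^2\ge4m^2y$,

$$
\int d\Phi_2\,\overline{|\mathcal M|^2}\le\frac{m^2y^3}{\pi f_B^4s^2}\le\frac{y^2}{4\pi f_B^4}.
$$

The Bose integral of $y^2$ is $8/7$ times the Fermi one. Comparison with Eq. (A2) gives the first term of $\zeta$. The bajorons emitted by $N_2$ are at most about a percent of the thermal ones in number, and the cross section saturates at large $y$, so we neglect them as targets.

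*Susceptibility.* With five light quark flavors and vanishing lepton numbers,

$$
n_B=\frac{T^2}9(5\mu_B+\mu_Q),\qquad n_Q=\frac{T^2}9(\mu_B+11\mu_Q)+\frac{T^2}3\mu_Q .
$$

Neutrality gives $\mu_Q=-\mu_B/14$, and so $c_B=23/42$. Including the top quark and the $W$ boson increases $c_B$ and weakens the washout.

## Appendix B: UV completion

We use the color-triplet scalar $X$ of hypercharge $2/3$ from Refs. [5,6], with

$$
\mathcal L_X=-\lambda X_i^\dagger N_Bc_R^i-\lambda'\epsilon_{ijk}X^id_R^js_R^k+{\rm h.c.}
$$

These terms conserve $B$ and give $G=|\lambda\lambda'|/M_X^2$. They also generate the operator $G_{\rm el}(N_Bc_R)(N_Bc_R)^\dagger$, with $G_{\rm el}=|\lambda|^2/M_X^2$, which scatters $N_1$ elastically on charm.

The elastic amplitude has two Majorana contractions. Their spin-summed squares are $G_{\rm el}^2y^2$ and $G_{\rm el}^2y'^2$, with $y'\le y$. By the Cauchy–Schwarz inequality, the spin average is at most $2G_{\rm el}^2y^2$. There are six targets, counting colors and antiquarks, and the phase space is at most $1/8\pi$. Thus

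$$
\sum_{\rm targets}\int d\Phi_2\,\overline{|\mathcal M|^2}\le\frac{3G_{\rm el}^2y^2}{2\pi}.
$$

Comparison with Eq. (A2) gives the second term of $\zeta$.

In BM1 the quartic coupling is $\lambda_\Phi\simeq0.04$. Above $M_3$ it runs as $d\lambda_\Phi/d\ln\mu\simeq-|\xi_3|^4/8\pi^2$. It stays positive up to a few hundred TeV, well above the masses and temperatures that the mechanism requires.
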